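\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator*{\Av}{Av}
\newcommand{\lr}[1]{\langle #1\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\DHa}{\mathcal{DH}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tQ}{\widetilde{Q}}
\newcommand{\tA}{\widetilde{\mathcal{A}}}
\newcommand{\ls}[1]{{}^{\ast}#1}
\newcommand{\bm}{\mathbf{m}}
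\newcommand{\bp}{\mathbf{p}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Quantum cluster algebras as quotients of Hall algebras]{Acyclic quantum cluster algebras as quotients\\ of derived Hall subalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Q$ be a finite acyclic valued quiver. Fu and Zhang attached a Hall algebra to the cluster category of $Q$ and identified the quantum cluster algebra with a subalgebra of it. They showed that this subalgebra is the whole Hall algebra when $Q$ is of Dynkin type. We prove that it is the whole Hall algebra for every $Q$, and that the relations indexed by pairs of representations in their definition are redundant.

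More generally, for every acyclic compatible pair, the quantum cluster algebra is the quotient of a derived Hall subalgebra by one relation for each mutable vertex, which identifies the shifted projective with the shifted injective. As an application, any choice of one representation in each dimension vector gives an integral basis of the quantum cluster algebra. Finally, for ordinary quivers we determine all ground rings over which the realization holds.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
Cluster categories \cite{BMRRT} model the acyclic cluster algebras of Fomin and Zelevinsky \cite{FZ}. The multiplication formulas of Caldero--Chapoton \cite{CC} and Caldero--Keller \cite{CK} suggest that such a cluster algebra should be a Hall algebra of its cluster category. The construction of derived Hall algebras \cite{Toen,XX} does not apply directly, because its finiteness conditions fail in cluster categories.

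For the quantum cluster algebras of Berenstein and Zelevinsky \cite{BZ}, cluster characters were defined by Rupel \cite{Ru1,Ru2} and Qin \cite{Qin}. They give a homomorphism from the dual Hall algebra of the quiver to a quantum torus; see \cite{DS,BR}. To reach the initial cluster variables as well, Ding, Xu and Zhang \cite{DXZ} used a Hall algebra of morphisms, and Fu, Peng and Zhang \cite{FPZ} used a derived Hall subalgebra. Both papers realize the quantum cluster algebra as a sub-quotient. Chen, Ding and Zhang \cite{CDZ} considered the derived Hall subalgebra spanned by the objects $I[-1]\oplus M\oplus P[1]$, with $I$ injective and $P$ projective. They used its quotient $\DHa_\Lambda^{cl_1}$ by the relations $u_{P[1]}=u_{\nu(P)[-1]}$, where $\nu$ is the Nakayama functor, to prove multiplication formulas.

The closest earlier work is that of Fu and Zhang \cite{FuZ}. They assume that $Q$ is contained in an acyclic valued quiver $\tQ$ whose square exchange matrix is compatible with $\Lambda$. They divide $\DHa_\Lambda^{cl_1}$ by a further ideal $\mathfrak I$, with one generator for each pair of representations of $\tQ$. Their main result identifies the quantum cluster algebra with the composition subalgebra of the resulting Hall algebra \cite[Corollary 4.18]{FuZ}. For Dynkin quivers they obtain the whole Hall algebra \cite[Theorem 4.10]{FuZ}.

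\subsection{Goal}
We show that neither the passage to a subalgebra, nor the ideal $\mathfrak I$, nor the quiver $\tQ$ is needed. Let $(\Lambda,\tB)$ be any compatible pair whose principal part is given by an acyclic valued quiver $Q$ with $n$ vertices, and let $\A$ be the category of representations of $Q$ over $\mathbb F_q$. Let $\DHa^{ec}_{\Lambda,\tB}(\A)$ be the twisted derived Hall subalgebra with the invertible frozen variables adjoined. It contains elements $x_k$ and $\bar x_k$, which are $u_{P_k[1]}$ and $u_{I_k[-1]}$ up to frozen factors. Our main result (see Theorem \ref{main}) is that the quantum cluster character induces an isomorphism of $\Q(\sqrt q)$-algebras
\[
\DHa^{ec}_{\Lambda,\tB}(\A)\big/(x_1-\bar x_1,\ldots,x_n-\bar x_n)\ \cong\ \A_q(\Lambda,\tB).
\]
The relations correspond to the isomorphisms $P_k[1]\cong I_k[-1]$ in the cluster category, and none of them can be omitted. In the setting of \cite{FuZ}, it follows that $\mathfrak I=0$ and that the whole Hall algebra is the quantum cluster algebra for every acyclic valued quiver (see Theorem \ref{FuZthm}).

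Two facts drive the proof. First, multiplication by $x_k$ lowers the length of every representation whose support contains $k$. This is the mechanism behind \cite[Theorem 5.7]{CDZ} and \cite[Proposition 4.6]{FuZ}. Second, for every arrow $j\to k$, the elements $x_j$ and $x_k$ generate the unit left ideal. This is a version of Muller's lemma on covering pairs \cite[Lemma 5.3]{Mu} (see \cite{Mu2} for quantum cluster algebras). The new point is that the second fact holds in the Hall algebra itself, where it combines with the first to give both generation and the missing relations.

We then study integral forms. Every quantum cluster character lies in the quantum cluster algebra over $\Z[q^{\pm1/2}]$, and any choice of one representation in each dimension vector yields a basis (see Theorem \ref{bases}). Ding and Sheng \cite{DS} proved the first statement in finite type and in rank two, and the second in rank two. Bases of generic characters were constructed by Qin \cite{Qin2}. The isomorphism itself fails in general over $\Z[q^{\pm1/2}]$. For ordinary quivers we find exactly the rings over which it holds (see Theorem \ref{rings}); for other valued quivers we do not obtain a complete list of such rings.

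\subsection{Organization}
Section 2 collects the preliminaries and constructs the quantum cluster character for an arbitrary acyclic compatible pair. The main theorem is proved in Section 3. Section 4 treats integral bases and the Hall algebras of \cite{FuZ}. Section 5 concerns ground rings.

\subsection{Convention and Notation}
Put $v=\sqrt q$ and $\Z_v=\Z[v^{\pm1}]\subset\mathbb R$. Algebras are taken over a nonzero commutative $\Z_v$-algebra $R$, which is shown as a subscript when necessary. The main case is $R=\Q(v)$. For a finite-dimensional $\mathbb F_q$-space $V$, we write $\Av_{\xi\in V}$ for $|V|^{-1}\sum_{\xi\in V}$. The middle term of $\xi\in\Ext^1(M,N)$ is denoted by $E_\xi$. The dimension vector of an object is denoted by the corresponding boldface letter, and $|\alpha|=\sum_k\alpha_k$, so that $|\bm|$ is the length of $M$. The operation $[a]_+=\max\{a,0\}$ is applied to vectors coordinatewise.

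\section{Preliminaries}
In this section, we fix the quantum cluster algebra and the derived Hall subalgebra, and relate them by the quantum cluster character.

\subsection{Quantum cluster algebras}
Let $1\le n\le m$. Let $(\Lambda,\tB)$ be a compatible pair. That is, $\Lambda$ is a skew-symmetric integral form on $\Z^m$, $\tB=(b_{jk})$ is an integral $m\times n$ matrix, and there are positive integers $d_1,\ldots,d_n$ with
\begin{equation}\label{compat}
\Lambda(\tB\alpha,\gamma)=\sum_{k=1}^n d_k\alpha_k\gamma_k\qquad(\alpha\in\Z^n,\ \gamma\in\Z^m).
\end{equation}
Hence $\tB$ is injective, and $d_jb_{jk}=-d_kb_{kj}$ for $j,k\le n$. Write $j\to k$ if $j,k\le n$ and $b_{jk}>0$. We assume that the resulting valued quiver $Q$, with valuations $d_k$, is acyclic, and we number its vertices so that $j\to k$ implies $j>k$. Nothing further is assumed about the last $m-n$ rows of $\tB$.

Set $F=\{0\}^n\times\Z^{m-n}$ and $\Gamma=\N^n\times\Z^{m-n}$. Let $\bb^k$ be the $k$-th column of $\tB$, and define two linear maps $\Z^n\to\Z^m$ by
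\[
\ls{e_k}=e_k-[\bb^k]_+,\qquad e_k^\ast=e_k-[-\bb^k]_+ .
\]
Thus $\alpha^\ast-\ls\alpha=\tB\alpha$.

The quantum torus over $\Z[\mathfrak q^{\pm1/2}]$ has basis $X^a$, $a\in\Z^m$, with $X^aX^b=\mathfrak q^{\Lambda(a,b)/2}X^{a+b}$. The quantum cluster algebra $\A_{\mathfrak q}(\Lambda,\tB)$ is its subalgebra generated by the quantum cluster variables and the frozen monomials $X^f$, $f\in F$; see \cite{BZ}. Mutating $X_k=X^{e_k}$ in the initial seed gives
\[
X_k'=X^{-\ls{e_k}}+X^{-e_k^\ast}\qquad(1\le k\le n).
\]
Call a pair $(a,\beta)\in\Gamma\times\N^n$ \emph{standard} if $a_k\beta_k=0$ for all $k\le n$.

\begin{theorem}[{\cite[Theorems 7.3, 7.5]{BZ}}]\label{BZthm}
The elements $X^a(X_1')^{\beta_1}\cdots(X_n')^{\beta_n}$, with $(a,\beta)$ standard, form a $\Z[\mathfrak q^{\pm1/2}]$-basis of $\A_{\mathfrak q}(\Lambda,\tB)$.
\end{theorem}

Let $\T=\T_R$ be the quantum torus over $R$ obtained by setting $\mathfrak q^{1/2}=v$. The specialised quantum cluster algebra $\A_q(\Lambda,\tB)$ is the $R$-span of the image of $\A_{\mathfrak q}(\Lambda,\tB)$ in $\T$.

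\subsection{Derived Hall algebras}
Let $\A$ be the category of finite-dimensional representations of $Q$ over $\mathbb F_q$. Denote by $S_k$, $P_k$ and $I_k$ the simple, indecomposable projective and indecomposable injective objects at $k$. We have $\End(S_k)=\mathbb F_{q^{d_k}}$ and $\dim\Ext^1(S_j,S_k)=d_j[b_{jk}]_+$. The Euler form is therefore
\begin{equation}\label{euler}
\lr{e_j,e_k}=d_j(\delta_{jk}-[b_{jk}]_+)=d_k(\delta_{jk}-[-b_{kj}]_+).
\end{equation}
Thus $d_k(\ls\beta)_k=\lr{e_k,\beta}$ and $d_k(\beta^\ast)_k=\lr{\beta,e_k}$ for $k\le n$. In particular, $\bp_k^\ast$ and $\ls{\bi_k}$ lie in $e_k+F$. By \eqref{compat}, for $\alpha,\beta\in\Z^n$ and $f\in F$,
\begin{equation}\label{forms}
\Lambda(\tB\alpha,\ls\beta)=\lr{\alpha,\beta},\qquad
\Lambda(\tB\alpha,\beta^\ast)=\lr{\beta,\alpha},\qquad
\Lambda(\tB\alpha,f)=0.
\end{equation}
It follows that $\Lambda(\tB\alpha,\tB\beta)=\lr{\beta,\alpha}-\lr{\alpha,\beta}$ and $\Lambda(\ls\alpha,\ls\beta)=\Lambda(\alpha^\ast,\beta^\ast)$.

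Throughout, $P,P'$ denote projective objects and $I,I'$ injective objects of $\A$. Let $\DHa_q^{ec}(\A)$ be the subalgebra of the twisted derived Hall algebra with basis
\[
u_{I[-1]\oplus M\oplus P[1]}=u_{I[-1]}\ast u_M\ast u_{P[1]}\qquad(M\in\A).
\]
By \cite[Proposition 2.2]{CDZ}, which rests on \cite{Toen}, its defining relations are $u_0=1$ and
\begin{align}
&u_{P[1]}\ast u_{P'[1]}=u_{(P\oplus P')[1]},\qquad u_{I[-1]}\ast u_{I'[-1]}=u_{(I\oplus I')[-1]},\label{r1}\\
&u_{P[1]}\ast u_{I[-1]}=q^{\lr{\bp,\bi}}u_{I[-1]}\ast u_{P[1]},\label{r2}\\
&u_M\ast u_N=\Av_{\xi\in\Ext^1(M,N)}u_{E_\xi},\label{r3}\\
&u_{P[1]}\ast u_M=\Av_{g\in\Hom(P,M)}u_{\Coker g}\ast u_{(\Ker g)[1]},\label{r4}\\
&u_M\ast u_{I[-1]}=\Av_{h\in\Hom(M,I)}u_{(\Coker h)[-1]}\ast u_{\Ker h}.\label{r5}
\end{align}
We use Green's formula \cite{Green} in the following form. For any function $\phi$ on pairs of isomorphism classes,
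\begin{equation}\label{green}
\begin{split}
&\Av_{\xi\in\Ext^1(M,N)}\ \sum_{W\subseteq E_\xi}\phi(W,E_\xi/W)\\
&\qquad=\sum_{U\subseteq M,\ V\subseteq N}q^{\lr{U,N/V}}\Av_{\eta\in\Ext^1(U,V)}\ \Av_{\zeta\in\Ext^1(M/U,N/V)}\phi(E_\eta,E_\zeta).
\end{split}
\end{equation}

\subsection{Twisted derived Hall subalgebras with coefficients}
Let $R[F]$ be the group algebra of $F$, with basis $K_f$. For $Z=I[-1]\oplus M\oplus P[1]$, put $\mathbf z=\bm-\bi-\bp$. The algebra $(\DHa_q^{ec}(\A)\otimes R[F],\ast)$ is graded by $\deg(u_ZK_f)=f-\mathbf z^\ast\in\Z^m$. Define $\DHa^{ec}_{\Lambda,\tB}(\A)$ to be the same module with the product
\begin{equation}\label{twist}
y\star z=v^{\Lambda(\deg y,\deg z)}\,y\ast z
\end{equation}
for homogeneous $y$ and $z$. If $m=n$, this is the algebra $\DHa^{ec}_\Lambda(\A)$ of \cite{CDZ,FuZ}.

For $a\in\Gamma$, let $P=\bigoplus_{k\le n}a_kP_k$ and $I=\bigoplus_{k\le n}a_kI_k$. Then $a-\bp^\ast$ and $a-\ls\bi$ lie in $F$, and we put
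\[
x^a=u_{P[1]}K_{a-\bp^\ast},\qquad \bar x^a=u_{I[-1]}K_{a-\ls\bi}.
\]
These elements have degrees $a$ and $a+\tB\bi$. By \eqref{r1} and \eqref{forms},
\begin{equation}\label{xx}
x^a\star x^b=v^{\Lambda(a,b)}x^{a+b},\qquad \bar x^a\star\bar x^b=v^{\Lambda(a,b)}\bar x^{a+b}.
\end{equation}
We abbreviate $x_k=x^{e_k}$ and $\bar x_k=\bar x^{e_k}$.

\subsection{Quantum cluster characters}
For $\chi=1$, the next statement is \cite[Theorem 4.8]{CDZ}, proved there under the hypothesis on $\tQ$. We need all compatible pairs and, in Section 5, a nonconstant $\chi$.

\begin{proposition}\label{char}
Let $\chi:\Iso(\A)\to R$ satisfy $\chi(0)=1$ and, for all $M,N$ and $P$,
\begin{equation}\label{chi}
\Av_{\xi\in\Ext^1(M,N)}\chi(E_\xi)=\chi(M)\chi(N),\qquad \Av_{g\in\Hom(P,M)}\chi(\Coker g)=\chi(M).
\end{equation}
Then there is an algebra homomorphism $\psi_\chi:\DHa^{ec}_{\Lambda,\tB}(\A)\to\T$ with
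\[
\psi_\chi(u_{I[-1]\oplus M\oplus P[1]}K_f)=\sum_{W\subseteq M}\chi(W)\,v^{\lr{\bp-\bw,\bm-\bw-\bi}}X^{f+(\bp-\bw)^\ast-\ls{(\bm-\bw-\bi)}}.
\]
In particular, $\psi_\chi(x^a)=\psi_\chi(\bar x^a)=X^a$ for $a\in\Gamma$.
\end{proposition}

\begin{proof}
Let $\mathcal Y$ be the algebra with basis $y(\alpha,\beta)$, $\alpha,\beta\in\Z^n$, and product
\[
y(\alpha,\beta)\ast y(\alpha',\beta')=q^{\lr{\alpha,\beta'}}y(\alpha+\alpha',\beta+\beta').
\]
We claim that
\begin{gather*}
u_M\mapsto\sum_{W\subseteq M}\chi(W)y(\bw,\bm-\bw),\\
u_{P[1]}\mapsto y(-\bp,0),\qquad u_{I[-1]}\mapsto y(0,-\bi)
\end{gather*}
defines a homomorphism $\DHa_q^{ec}(\A)\to\mathcal Y$. The relations \eqref{r1} and \eqref{r2} are clear, and \eqref{r3} follows from \eqref{green} and the first condition in \eqref{chi}. By the second condition, the right side of \eqref{r4} is sent to
\[
\begin{split}
&q^{-\lr{\bp,\bm}}\sum_{W\subseteq M}\ \sum_{g:P\to W}\chi(W/\im g)\,y(\bw-\bp,\bm-\bw)\\
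&\qquad=\sum_{W\subseteq M}q^{-\lr{\bp,\bm-\bw}}\chi(W)\,y(\bw-\bp,\bm-\bw),
\end{split}
\]
which is the image of the left side. There are $q^{\lr{\bm-\bw,\bi}}$ maps $M\to I$ vanishing on $W$. So both sides of \eqref{r5} are sent to $\sum_Wq^{-\lr{\bw,\bi}}\chi(W)y(\bw,\bm-\bw-\bi)$. This proves the claim.

Give $y(\alpha,\beta)K_f$ the degree $\gamma=f-(\alpha+\beta)^\ast$, and twist $\mathcal Y\otimes R[F]$ as in \eqref{twist}. The homomorphism above preserves degrees, so it extends to the twisted algebras. We have $f-\alpha^\ast-\ls\beta=\gamma+\tB\beta$. For a second such element, \eqref{forms} gives
\[
\Lambda(\gamma+\tB\beta,\gamma'+\tB\beta')=\Lambda(\gamma,\gamma')+\lr{\alpha,\beta'}-\lr{\alpha',\beta}.
\]
Hence $y(\alpha,\beta)K_f\mapsto v^{-\lr{\alpha,\beta}}X^{f-\alpha^\ast-\ls\beta}$ is a homomorphism from the twisted algebra to $\T$. The composite is $\psi_\chi$.
\end{proof}

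Write $\psi$ for $\psi_\chi$ with $\chi=1$. The \emph{quantum cluster character} of $M$ is
\begin{equation}\label{XM}
X_M=\psi(u_M)=\sum_{\mathbf e}v^{-\lr{\mathbf e,\bm-\mathbf e}}|\Gr_{\mathbf e}M|\,X^{-\bm^\ast+\tB(\bm-\mathbf e)},
\end{equation}
where $\Gr_{\mathbf e}M$ is the set of subrepresentations of dimension vector $\mathbf e$. Put $u_k=u_{S_k}$, so that $\psi(u_k)=X_k'$. For $\beta\in\N^n$, let $S(\beta)=\bigoplus_k\beta_kS_k$. Since $\Ext^1(S_j,S_k)=0$ for $j\le k$, we have
\begin{equation}\label{semisimple}
u_{S(\beta)}=u_1^{\ast\beta_1}\ast\cdots\ast u_n^{\ast\beta_n}.
\end{equation}
So $X_{S(\beta)}$ equals $(X_1')^{\beta_1}\cdots(X_n')^{\beta_n}$ up to a power of $v$. The following lemma is the usual argument with pointed elements (cf. \cite[Lemma 2.14]{FuZ}).

\begin{lemma}\label{pointed}
Let $R'$ be a $\Z_v$-submodule of $R$. Let $z=\sum c_{a,\beta}X^aX_{S(\beta)}$ be a finite sum over standard pairs, with $c_{a,\beta}\in R$. If the coefficients of $z$ in the basis $\{X^\gamma\}$ lie in $R'$, then all $c_{a,\beta}$ lie in $R'$. In particular, the elements $X^aX_{S(\beta)}$, with $(a,\beta)$ standard, form an $R$-basis of $\A_q(\Lambda,\tB)$, and $\A_q(\Lambda,\tB)\cong R\otimes\A_{\mathfrak q}(\Lambda,\tB)$.
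\end{lemma}

\begin{proof}
Order $\Z^m$ by $\gamma\preceq\gamma'$ if $\gamma'-\gamma\in\tB\N^n$. This is a partial order, since $\tB$ is injective. By \eqref{XM}, $X^aX_{S(\beta)}$ is a power of $v$ times $X^{a-\beta^\ast}$, plus a $\Z_v$-combination of monomials with larger exponents. For $k\le n$,
\[
(a-\beta^\ast)_k=a_k-\beta_k+\sum_{j>k}[-b_{kj}]_+\beta_j .
\]
By descending induction on $k$, the vector $a-\beta^\ast$ determines $a_k-\beta_k$, and hence $a_k$ and $\beta_k$. It therefore determines the standard pair $(a,\beta)$.

Discard the terms of $z$ with $c_{a,\beta}\in R'$. If some term remains, choose one with $a-\beta^\ast$ minimal. The coefficient of $X^{a-\beta^\ast}$ is then $c_{a,\beta}$ times a power of $v$, a contradiction. For the last assertion, take $R'=0$ and use Theorem \ref{BZthm}.
\end{proof}

\section{Quantum cluster algebras as Hall algebras}
In this section, we impose the relations $x_k=\bar x_k$ and prove that the quotient is the quantum cluster algebra.

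\subsection{The Hall algebra and its filtration}
\begin{definition}
The algebra $\HH=\HH_R(\Lambda,\tB)$ is the quotient of $\DHa^{ec}_{\Lambda,\tB}(\A)$ by the two-sided ideal generated by the elements $x_k-\bar x_k$, $1\le k\le n$.
\end{definition}

By \eqref{xx}, $x^a=\bar x^a$ in $\HH$ for all $a\in\Gamma$. Every $\psi_\chi$ factors through $\HH$. We keep the same names for elements and maps, and write the product of $\HH$ by juxtaposition. A product $u_{M_1}\ast\cdots\ast u_{M_r}$ is always formed in $\DHa_q^{ec}(\A)$; its image in $\HH$ is $u_{M_1}\cdots u_{M_r}$ times a power of $v$.

Let $\F_r\subseteq\HH$ be the span of the elements $x^au_M$ with $a\in\Gamma$ and $|\bm|\le r$, and put $\F_{-1}=0$.

\begin{lemma}\label{filtration}
\begin{itemize}
\item[(1)] We have $\F_r\F_s\subseteq\F_{r+s}$ and $\HH=\bigcup_r\F_r$.
\item[(2)] If $a_km_k=0$ for all $k\le n$, then $u_Mx^a=q^{\Lambda(a,\bm^\ast)}x^au_M$.
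\item[(3)] For $k\le n$, the elements $(q^{d_km_k}-1)x_ku_M$ and $(q^{d_km_k}-1)u_Mx_k$ lie in $\F_{|\bm|-1}$.
\end{itemize}
Here $m_k$ is the $k$-th coordinate of $\bm$.
\end{lemma}

\begin{proof}
Let $P$ and $I$ be attached to $a\in\Gamma$ as above. Compute $u_M\star\bar x^a$ by \eqref{r5}. A nonzero map $h$ contributes a multiple of some $\bar x^b\star u_{\Ker h}$, and $\Ker h$ is shorter than $M$. The zero map contributes $\bar x^a\star u_M$ with coefficient $q^{\Lambda(a+\tB\bi,\bm^\ast)-\lr{\bm,\bi}}$, which is $q^{\Lambda(a,\bm^\ast)}$ by \eqref{forms}. Thus
\begin{equation}\label{viaI}
u_Mx^a\equiv q^{\Lambda(a,\bm^\ast)}x^au_M\pmod{\F_{|\bm|-1}},
\end{equation}
with equality if $\Hom(M,I)=0$. This proves (2). Together with \eqref{r3} and \eqref{xx} it also proves (1), since the elements $x^a$ and $u_M$ generate $\HH$.

Now compute $x^a\star u_M$ by \eqref{r4}. A nonzero map $g$ contributes a multiple of some $u_{\Coker g}\,x^b$, which lies in $\F_{|\bm|-1}$ by (1). Thus
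\begin{equation}\label{viaP}
x^au_M\equiv q^{-\Lambda(a,\bm^\ast)-\lr{\bp,\bm}}u_Mx^a\pmod{\F_{|\bm|-1}}.
\end{equation}
Take $a=e_k$, so that $\lr{\bp,\bm}=d_km_k$. Comparing \eqref{viaI} with \eqref{viaP} gives (3).
\end{proof}

\subsection{The composition subalgebra}
Let $\C\subseteq\HH$ be the subalgebra generated by the elements $x^a$, $a\in\Gamma$, and $u_1,\ldots,u_n$. The elements $x^au_{S(\beta)}$ with $(a,\beta)$ standard are called \emph{standard monomials}. They lie in $\C$ by \eqref{semisimple}. By Lemma \ref{pointed}, $\psi$ is injective on their span. In this subsection, we assume that
\begin{equation}\label{hyp}
q^{d_k}-1\ \text{is invertible in $R$ for all $k\le n$.}
\end{equation}

\begin{lemma}\label{exchange}
The map $\psi$ is injective on $\F_1$. For $k\le n$, each of $u_kx_k$ and $x_ku_k$ has the form $v^sx^{[\bb^k]_+}+v^tx^{[-\bb^k]_+}$ with $s,t\in\Z$.
\end{lemma}

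\begin{proof}
By Lemma \ref{filtration}(3), $u_kx_k$ and $x_ku_k$ lie in $\F_0$. So $x^au_k\in\F_0$ whenever $a_k>0$, and $\F_1$ is spanned by standard monomials. This gives the first assertion. The second follows from it, because $X_k'X_k$ and $X_kX_k'$ have the stated form in $\T$.
\end{proof}

\begin{lemma}\label{cover}
If $j\to k$, then $\C x_j+\C x_k=\C$.
\end{lemma}

\begin{proof}
We use induction on $k$. Let $\Sigma$ be the set of $a\in\Gamma$ such that $\C x_k+\C x^a=\C$. It contains $F$, since $x^f$ is invertible. If $k\to l$, then $l<k$, so $e_l\in\Sigma$ by induction. If $a,b\in\Sigma$, then \eqref{xx} gives
\[
\C x^b=\C x_kx^b+\C x^ax^b\subseteq\C x_k+\C x^{a+b},
\]
so $a+b\in\Sigma$. For $l\le n$, we have $b_{lk}<0$ exactly when $k\to l$. Hence $[-\bb^k]_+\in\Sigma$.

On the other hand, $x^{[\bb^k]_+}\in\C x_j$, because $b_{jk}>0$. The formula for $u_kx_k$ in Lemma \ref{exchange} now shows that $x^{[-\bb^k]_+}\in\C x_j+\C x_k$. Since $[-\bb^k]_+\in\Sigma$, this left ideal is $\C$.
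\end{proof}

The next relation is derived in \cite[Lemma 4.15]{FuZ} from the ideal $\mathfrak I$. We show that it holds without that ideal.

\begin{lemma}\label{commutator}
If $b_{jk}=0$, then $u_j\ast u_k=u_k\ast u_j$. If $j\to k$, then $-e_j^\ast-\ls{e_k}\in\N^m$, and in $\HH$ we have
\begin{equation}\label{comm}
u_j\ast u_k-u_k\ast u_j=(v^{\lr{e_j,e_k}}-v^{-\lr{e_j,e_k}})\,x^{-e_j^\ast-\ls{e_k}}.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{r3}. Let $j\to k$. The vector
\[
-e_j^\ast-\ls{e_k}=([-\bb^j]_+-e_k)+([\bb^k]_+-e_j)
\]
lies in $\N^m$, since $b_{kj}<0<b_{jk}$. In the proof of Proposition \ref{char}, $u_j$ is sent to $y(e_j,0)+y(0,e_j)$. As $\lr{e_k,e_j}=0$, the left side of \eqref{comm} is sent to $(q^{\lr{e_j,e_k}}-1)y(e_j,e_k)$. So the difference $t$ of the two sides of \eqref{comm} satisfies $\psi(t)=0$.

We have $x_ju_ju_k\in\F_0\F_1$. By Lemma \ref{filtration}(2), $x_ju_ku_j$ is a multiple of $u_kx_ju_j\in\F_1\F_0$. Hence $x_jt\in\F_1$, and likewise $x_kt\in\F_1$. Both elements are killed by $\psi$, so $x_jt=x_kt=0$ by Lemma \ref{exchange}. Lemma \ref{cover} gives $t=0$.
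\end{proof}

Let $\C_r^+$ be the span of the products $x^au_{k_1}\cdots u_{k_s}$ with $a\in\N^m$ and $s\le r$, and put $\C^+_{-1}=0$.

\begin{proposition}\label{composition}
\begin{itemize}
\item[(1)] We have $\C_r^+\C_s^+\subseteq\C_{r+s}^+$. If $e_{k_1}+\cdots+e_{k_r}=\beta$, then $u_{k_1}\ast\cdots\ast u_{k_r}\equiv u_{S(\beta)}$ modulo $\C_{r-1}^+$.
\item[(2)] The module $\C_r^+$ is spanned by the standard monomials $x^au_{S(\beta)}$ with $a\in\N^m$ and $|\beta|\le r$.
\item[(3)] The standard monomials form a basis of $\C$, and $\psi$ maps $\C$ isomorphically onto $\A_q(\Lambda,\tB)$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) Let $a\in\N^m$. If $a_k=0$, then $u_kx^a$ is a multiple of $x^au_k$. If $a_k>0$, then both products lie in $\C_0^+$ by Lemma \ref{exchange}. This gives the inclusion. By Lemma \ref{commutator}, exchanging two adjacent factors changes $u_{k_1}\ast\cdots\ast u_{k_r}$ by an element of $\C_{r-1}^+$. Now use \eqref{semisimple}.

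(2) By (1), $x^au_{k_1}\cdots u_{k_r}$ is congruent modulo $\C_{r-1}^+$ to a multiple of $x^au_{S(\beta)}$. If $a_k\beta_k\ne0$ for some $k$, move a factor $u_k$ next to $x^a$; the product then lies in $\C_{r-1}^+$. We conclude by induction on $r$.

(3) For $f\in F$, the element $x^f$ commutes with the generators of $\C$ up to powers of $v$. So $\C=\sum_{f,r}x^f\C_r^+$ is spanned by standard monomials. Apply Lemma \ref{pointed}.
\end{proof}

\subsection{The main theorem}
\begin{theorem}\label{main}
Let $(\Lambda,\tB)$ be any acyclic compatible pair. Let $R=\Q(v)$, or any $\Q(v)$-algebra. Then $\HH=\C$, and the quantum cluster character is an isomorphism
\[
\psi:\HH(\Lambda,\tB)\longrightarrow\A_q(\Lambda,\tB).
\]
Equivalently, the homomorphism $\psi:\DHa^{ec}_{\Lambda,\tB}(\A)\to\T$ has image $\A_q(\Lambda,\tB)$, and its kernel is generated by the $n$ elements $x_k-\bar x_k$.
\end{theorem}

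\begin{proof}
All the numbers $q^s-1$, $s\ge1$, are invertible in $R$. By Proposition \ref{composition}, it suffices to show that $u_M\in\C$ for all $M$. We use induction on $|\bm|$.

If no arrow joins two vertices in the support of $M$, then $M=S(\bm)$ and $u_M\in\C$. Otherwise choose $j\to k$ with $m_j,m_k>0$. By Lemma \ref{filtration}(3), the elements $x_ju_M$ and $x_ku_M$ lie in $\F_{|\bm|-1}$, which is contained in $\C$ by induction. By Lemma \ref{cover}, $1=cx_j+c'x_k$ for some $c,c'\in\C$. Hence
\[
u_M=c\,(x_ju_M)+c'(x_ku_M)\in\C.\qedhere
\]
\end{proof}

\begin{remark}
None of the $n$ relations can be omitted. The degrees of $\bar x_k$ and $x_k$ differ by $\tB\bi_k$, and these vectors are linearly independent. The ideal generated by the relations for $j\neq k$ is homogeneous for the grading by $\Z^m/\sum_{j\ne k}\Z\tB\bi_j$, in which $x_k$ and $\bar x_k$ have different degrees. If it contained $x_k-\bar x_k$, it would contain $x_k$. But $\psi(x_k)\neq0$.
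\end{remark}

\begin{corollary}
Let $R=\Q(v)$.
\begin{itemize}
\item[(1)] The structure constants of $\HH$ in the basis of standard monomials are the values at $v$ of integral Laurent polynomials which do not depend on $q$. The generic algebra that they define is $\A_{\mathfrak q}(\Lambda,\tB)$.
\item[(2)] If two acyclic compatible pairs are related by any sequence of mutations, then their Hall algebras $\HH$ are isomorphic.
\end{itemize}
\end{corollary}

\begin{proof}
By Theorem \ref{main} and Lemma \ref{pointed}, $\HH\cong R\otimes\A_{\mathfrak q}(\Lambda,\tB)$. Under this isomorphism, the standard monomials correspond to the basis of Theorem \ref{BZthm}, up to powers of $v$ independent of $q$. The algebra $\A_{\mathfrak q}(\Lambda,\tB)$ depends only on the mutation class.
\end{proof}

\section{Quantum cluster characters of arbitrary representations}
In this section, we refine Theorem \ref{main} so as to control denominators and frozen variables, and then apply it to the Hall algebras of \cite{FuZ}.

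\subsection{Integral bases}
The proof of the next lemma uses the orthogonal complement of the products in a Hall algebra, an idea of Sevenhant and Van den Bergh \cite{SV}.

\begin{lemma}\label{words}
Let $R=\Q(v)$ and $M\in\A$. In $\HH$, the element $u_M$ is a linear combination of products $u_{k_1}\ast\cdots\ast u_{k_r}$ with $e_{k_1}+\cdots+e_{k_r}=\bm$.
\end{lemma}

\begin{proof}
We use induction on $|\bm|$. By \eqref{semisimple}, we may assume that the support of $M$ has at least two vertices. Let $V\subseteq\DHa_q^{ec}(\A)$ be spanned by the $u_L$ with $\mathbf l=\bm$. Let $V'\subseteq V$ be spanned by the products $u_A\ast u_B$ with $A,B\neq0$ and $\mathbf a+\mathbf b=\bm$.

The form $(u_L,u_{L'})=\delta_{[L],[L']}|\Aut L|$ on $V$ is positive definite, so $V=V'\oplus V'^\perp$. By the Riedtmann--Peng formula,
\[
(u_A\ast u_B,u_L)=q^{\lr{A,B}}|\Aut A|\,|\Aut B|\,F^L_{AB},
\]
where $F^L_{AB}$ counts the subobjects of $L$ isomorphic to $B$ with quotient isomorphic to $A$. Hence any $c=\sum c_Lu_L\in V'^\perp$ satisfies
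\[
\sum_Lc_L|\Gr_{\mathbf e}L|=0\qquad\text{for }\mathbf e\ne0,\bm.
\]
Let $k$ be the smallest vertex in the support of $M$. It is a sink of the support, so $|\Gr_{m_ke_k}L|=1$ for all $L$. Thus $\sum_Lc_L=0$, which is the displayed equation for $\mathbf e=0$ and $\mathbf e=\bm$. By \eqref{XM}, $\psi(c)=0$. So $c$ vanishes in $\HH$ by Theorem \ref{main}. Therefore $u_M$ lies in the image of $V'$, and the induction hypothesis applies to $A$ and $B$.
\end{proof}

\begin{theorem}\label{bases}
\begin{itemize}
\item[(1)] For every $M\in\A$, the difference $X_M-X_{S(\bm)}$ is a $\Z_v$-linear combination of elements $X^aX_{S(\beta)}$ with $(a,\beta)$ standard, $a\in\N^m$ and $|\beta|<|\bm|$.
\item[(2)] For each $\beta\in\N^n$, choose any representation $M_\beta$ of dimension vector $\beta$. Then the elements $X^aX_{M_\beta}$, with $(a,\beta)$ standard, form a basis of $\A_q(\Lambda,\tB)$ over $\Z_v$, and hence over every $R$.
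\item[(3)] For every $R$, the image of $\psi:\HH_R\to\T_R$ is $\A_q(\Lambda,\tB)$. For $R=\Z_v$, the kernel is the $\Z$-torsion subgroup of $\HH_R$.
\end{itemize}
\end{theorem}

\begin{proof}
(1) Work over $\Q(v)$, and write $u_M=\sum_wc_ww$ as in Lemma \ref{words}. By \eqref{r3}, each product $w$ is a combination of elements $u_L$, $\mathbf l=\bm$, whose coefficients sum to $1$. The coefficient of $X^{-\bm^\ast}$ in every such $X_L$ is $1$. Applying $\psi$, we get $\sum_wc_w=1$. Proposition \ref{composition}(1) now gives
\begin{equation}\label{triangular}
u_M-u_{S(\bm)}\in\C^+_{|\bm|-1}.
\end{equation}
Proposition \ref{composition}(2) yields the required expansion over $\Q(v)$. Its coefficients lie in $\Z_v$ by Lemma \ref{pointed}.

(2) By \eqref{triangular}, $x^a(u_{M_\beta}-u_{S(\beta)})$ lies in $x^f\C^+_{|\beta|-1}$ for some $f\in F$. It is thus a combination of standard monomials $x^{a'}u_{S(\beta')}$ with $|\beta'|<|\beta|$. The coefficients lie in $\Z_v$, again by Lemma \ref{pointed}. So the given family is unitriangular with respect to the basis in that lemma.

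(3) The image is generated by the $X^a$, $a\in\Gamma$, and the $X_M$. It equals $\A_q(\Lambda,\tB)$ by (1). The last assertion follows from Theorem \ref{main}, since $\Q\otimes\Z_v=\Q(v)$ and $\T_{\Z_v}$ is torsion-free.
\end{proof}

\subsection{The Hall algebras of Fu and Zhang}
We now take $R=\Q(v)$ and adopt the setting of \cite{FuZ}. Thus $Q$ is the full subquiver on $\{1,\ldots,n\}$ of an acyclic valued quiver $\tQ$ with $m$ vertices. The square exchange matrix $B(\tQ)$ is compatible with $\Lambda$, and $\tB$ consists of its first $n$ columns. Let $\tA\supseteq\A$ be the category of representations of $\tQ$.

The algebra $\DHa_\Lambda^{cl_1}(\tA)$ is the quotient of $\DHa_\Lambda^{ec}(\tA)$ by the relations $u_{P[1]}=u_{\nu(P)[-1]}$. In our notation, it is $\HH(\Lambda,B(\tQ))$. Its ideal $\mathfrak I$ is generated by the elements
\[
r_{M,N}=u_{M\oplus N}-\sum_{[D],[A],[I]}v^{\Lambda((\bm+\mathbf n)^\ast,\mathbf a^\ast)+\lr{\bm-\mathbf a,\mathbf n}}\,|{}_D\!\Hom(N,\tau M)_{\tau A\oplus I}|\,u_Au_{D\oplus I[-1]}
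\]
for $M,N\in\tA$. The subscripts prescribe the kernel and cokernel, and $A$ has the same maximal projective summand as $M$. By \cite[Theorem 3.1]{FuZ}, $\psi(r_{M,N})=0$. The following algebras are studied in \cite{FuZ}:
\begin{itemize}
\item the quotient $\DHa_\Lambda^{cl}(\tA)=\DHa_\Lambda^{cl_1}(\tA)/\mathfrak I$;
\item its subalgebra $\DHa_\Lambda^{\tilde cl}(\A)$, spanned by the $u_{I[-1]\oplus M\oplus P[1]}$ with $M\in\A$ and with $I,P$ injective and projective in $\tA$;
\item the composition subalgebra $\mathcal{CH}_\Lambda^{\tilde cl}(\A)$, generated by $x_1,\ldots,x_m$ and $u_1,\ldots,u_n$;
\item the subalgebra $\mathcal{AH}_\Lambda(Q)\subseteq\T$, generated by $X_1,\ldots,X_m$ and all $X_M$ with $M\in\A$.
\end{itemize}
Frozen variables are not inverted in \cite{FuZ}. We write $\A_q^+(\Lambda,\tB)$ for that version of the quantum cluster algebra, generated by the cluster variables and $X_{n+1},\ldots,X_m$.

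\begin{theorem}\label{FuZthm}
In this setting, the following hold for every acyclic valued quiver.
\begin{itemize}
\item[(1)] The ideal $\mathfrak I$ is zero, and $\psi$ is an isomorphism
\[
\DHa_\Lambda^{cl_1}(\tA)=\DHa_\Lambda^{cl}(\tA)\longrightarrow\A_q(\Lambda,B(\tQ)).
\]
\item[(2)] It restricts to an isomorphism
\[
\DHa_\Lambda^{\tilde cl}(\A)=\mathcal{CH}_\Lambda^{\tilde cl}(\A)\longrightarrow\mathcal{AH}_\Lambda(Q)=\A_q^+(\Lambda,\tB).
\]
\end{itemize}
\end{theorem}

\begin{proof}
Theorem \ref{main} and Lemma \ref{words} do not depend on the numbering of the vertices. We apply them to the pair $(\Lambda,B(\tQ))$.

(1) The map $\psi$ is an isomorphism and kills every $r_{M,N}$, so $\mathfrak I=0$.

(2) The element $u_{I[-1]\oplus M\oplus P[1]}$ is a multiple of $x^au_Mx^b$ for some $a,b\in\N^m$. If $M\in\A$, then $u_M$ is a polynomial in $u_1,\ldots,u_n$ by Lemma \ref{words}. This proves the first equality. The image under $\psi$ is $\mathcal{AH}_\Lambda(Q)$, which is therefore generated by $X_1,\ldots,X_m$ and $X_1',\ldots,X_n'$. So $\mathcal{AH}_\Lambda(Q)\subseteq\A_q^+(\Lambda,\tB)$. The reverse inclusion holds because every non-initial quantum cluster variable is $X_M$ for an indecomposable rigid $M\in\A$, by the main theorem of \cite{Ru2}.
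\end{proof}

\begin{example}
Let $Q$ be the Kronecker quiver. Its $q+1$ indecomposable representations of dimension vector $(1,1)$ have the same quantum cluster character. By Theorem \ref{FuZthm}, they define a single element of $\DHa_\Lambda^{\tilde cl}(\A)$. They all occur in the spanning family of \cite[Proposition 4.8]{FuZ}, which is therefore not a basis in general.
\end{example}

\section{Ground rings of the Hall algebra realization}
By Theorem \ref{bases}, the map $\psi:\HH_R\to\A_q(\Lambda,\tB)$ is always surjective. In this section, we ask when it is injective.

A \emph{cuspidal function of dimension} $\alpha\ne0$ is a function $\pi:\Iso(\A)\to R$, supported on the objects of dimension vector $\alpha$, such that
\[
\Av_{\xi\in\Ext^1(M,N)}\pi(E_\xi)=0\qquad\text{for all }M,N\ne0.
\]

\begin{proposition}\label{obstruction}
Suppose that there is a nonzero cuspidal function $\pi$ of dimension $\alpha$, and that $q^{d_k\alpha_k}=1$ in $R$ for all $k\le n$. Then $\psi$ is not injective on $\HH_R$.
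\end{proposition}

\begin{proof}
By \eqref{euler}, $d_k$ divides $\lr{e_j,e_k}$. Hence $q^{\lr{\gamma,\alpha}}=1$ in $R$ for all $\gamma\in\Z^n$. Put $\tilde\pi(M)=\sum_{W\subseteq M}\pi(M/W)$. Apply \eqref{green} with $\phi(W,L)=\pi(L)$. Only the terms with $V=N$ or $U=M$ survive, and we get
\[
\Av_{\xi\in\Ext^1(M,N)}\tilde\pi(E_\xi)=\tilde\pi(M)+q^{\lr{\bm,\alpha}}\tilde\pi(N)=\tilde\pi(M)+\tilde\pi(N).
\]
Also,
\[
\Av_{g\in\Hom(P,M)}\tilde\pi(\Coker g)=\sum_{W\subseteq M}q^{-\lr{\bp,\bm-\bw}}\pi(M/W)=\tilde\pi(M).
\]
So $\chi=1+\epsilon\tilde\pi$, with values in $R'=R[\epsilon]/(\epsilon^2)$, satisfies the hypotheses of Proposition \ref{char}. We obtain a homomorphism $\psi_\chi:\HH_R\to\T_{R'}$ which agrees with $\psi$ on $\F_0$.

Choose $M$ with $\pi(M)\ne0$. Then $\psi_\chi(u_M)=X_M+\epsilon\pi(M)X^{-\alpha^\ast}$. Take $a\in\Gamma$ so large that $X^aX_M=\psi(z)$ for some $z\in\F_0$. The element $t=x^au_M-z$ satisfies $\psi(t)=0$ and $\psi_\chi(t)=\epsilon\pi(M)X^aX^{-\alpha^\ast}\ne0$.
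\end{proof}

\begin{theorem}\label{rings}
Assume that $d_1=\cdots=d_n=1$, so that $Q$ is an ordinary quiver with $[b_{jk}]_+$ arrows from $j$ to $k$. Then $\psi:\HH_R\to\A_q(\Lambda,\tB)$ is an isomorphism if and only if one of the following holds:
\begin{itemize}
\item[(1)] $R$ is a $\Q$-algebra;
\item[(2)] $Q$ is a disjoint union of Dynkin quivers and $q-1$ is invertible in $R$.
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Sufficiency.} Case (1) is Theorem \ref{main}. In case (2), by Proposition \ref{composition} it suffices to show that $u_M\in\C$ for all $M$. We use induction on $|\bm|$. The indecomposables can be numbered $M_1,M_2,\ldots$ so that $\Ext^1(M_i,M_j)=0$ for $i\le j$. By \eqref{r3}, we may therefore assume that $M$ is indecomposable, and also that it is not simple.

By Schofield induction (see \cite{Ri}), there are indecomposable rigid objects $A,B$ with $\Hom(A,B)=\Hom(B,A)=\Ext^1(B,A)=0$ and an exact sequence
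\[
0\longrightarrow B^{\oplus s}\longrightarrow M\longrightarrow A^{\oplus t}\longrightarrow0\qquad(s,t\ge1).
\]
The sequence does not split and the Euler form is positive definite, so $\dim\Ext^1(A,B)=1$. Then $1=\lr{\bm,\bm}=s^2-st+t^2$ forces $s=t=1$. By \eqref{r3},
\[
(q-1)u_M=q\,u_A\ast u_B-u_B\ast u_A\in\C.
\]

\emph{Necessity.} Both algebras commute with base change, by definition and by Lemma \ref{pointed}. So if $\psi$ is an isomorphism over $R$, it is one over every residue field of $R$. If $q-1$ is not invertible, then $q=1$ in some residue field. This contradicts Proposition \ref{obstruction}, applied to the characteristic function of $S_1$.

It remains to exclude the case that $R$ is not a $\Q$-algebra and $Q$ has a non-Dynkin component. Then $R$ has a residue field $\Bbbk$ of positive characteristic, in which $q$ has a finite order $r$. Also $Q$ has a subquiver $Q'$, not necessarily full, of extended Dynkin type. Let $\delta$ be its minimal imaginary root and $n_0+1$ its number of vertices. The space of complex cuspidal functions of $Q'$ of dimension $r\delta$ has dimension $I_{r\delta}-n_0$, where $I_{r\delta}\ge q+n_0$ is the number of indecomposables of that dimension vector; see \cite[Section 4.3]{Hen} and \cite{BS}. This space is nonzero and is defined by rational equations. It therefore contains an integer-valued function $\pi'$ whose values have greatest common divisor $1$.

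For a representation $M$ of $Q$ of dimension vector $r\delta$, let $\pi(M)$ be the image of $\pi'(M|_{Q'})$ in $\Bbbk$. Then $\pi\ne0$, since every representation of $Q'$ extends by zero to $Q$. The restriction maps $\Ext^1_Q(M,N)\to\Ext^1_{Q'}(M|_{Q'},N|_{Q'})$ are linear and surjective, so $\pi$ is cuspidal. As $q^r=1$ in $\Bbbk$, this again contradicts Proposition \ref{obstruction}.
\end{proof}

\begin{remark}
For arbitrary valuations, the characteristic functions of the simple objects show in the same way that \eqref{hyp} is necessary for $\psi$ to be injective. In particular, for $R=\Z_v$ and $q>2$, the torsion in Theorem \ref{bases}(3) is nonzero for every $Q$.
\end{remark}

\end{document}
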